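\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\bbY}{{\mathbb Y}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cX}{{\cal X}}
\newcommand{\ep}{\epsilon}
\newcommand{\ts}{\theta^*}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Necessary and Sufficient Conditions for the\\
Quasi Likelihood Analysis of Volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
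\maketitle

\noindent{\bf Abstract.}
Uchida and Yoshida proved convergence of moments for volatility estimators on a
fixed time interval when a random index $\chi_0$ is nondegenerate, and gave
sufficient conditions for this. We show that nondegeneracy of $\chi_0$ is also
necessary for their large deviation inequality and, if the drift is H\"older
continuous in moments, for their theorem on Bayes type estimators. For a
uniformly elliptic diffusion covariate, in any dimension, we characterize
nondegeneracy exactly in terms of capacity. For a general It\^o covariate, one
integrability condition replaces both of their criteria. For analytic models,
elliptic or not, identifiability is necessary and sufficient. For smooth models
it is not sufficient.

\section{Introduction}

We study estimation of the parameter $\theta\in\Theta\subset\bbR^p$ in the
stochastic regression model
\begin{equation}\label{model}
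Y_t=Y_0+\int_0^t b_s\,ds+\int_0^t\sigma(X_s,\theta)\,dw_s,\qquad t\in[0,T].
\end{equation}
Here $w$ is a multidimensional Wiener process, the drift $b$ is unknown, and
the covariate $X$ takes values in $\bbR^d$. The choice $X=Y$ gives a diffusion
model. The pair $(X,Y)$ is observed at the times $t_k=kh$, $h=T/n$, and
$n\to\infty$ with $T$ fixed.

The limit theory for this problem goes back to Dohnal (1987), Genon-Catalot and
Jacod (1993) and Gobet (2001). Model selection, prediction and higher order
theory also require convergence of moments. Yoshida (2011, 2021) derives it, in
great generality, from a polynomial type large deviation inequality. The main
hypothesis is that an index $\chi_0$, which measures identifiability, has
negative moments of all orders. On a fixed interval $\chi_0$ is random, and
this hypothesis is the hard one to check.

Uchida and Yoshida (2012), cited below as UY, carried out this program for
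(\ref{model}). They assume that at some stopping time $X$ lies in a compact set
and is uniformly elliptic. They also assume that the contrast is locally
bounded below, either by a function of one linear coordinate that vanishes to
finite order, or by a product of powers of distances to Lipschitz graphs. They
point out that criteria of this kind can fail at singular points of the zero
set. The method has since been extended to other observation schemes, for
example by Ogihara and Yoshida (2014) and Inatsugu and Yoshida (2021). To our
knowledge, nondegeneracy of the index has only been used as a sufficient
condition, and it has not been characterized.

Our first aim is to prove converses of the theorems of UY
(Theorem~\ref{th:nec}). Our second aim is to determine when $\chi_0$ is
nondegenerate. For uniformly elliptic diffusions the answer is a condition on
the sets where two parameter values give nearly the same volatility
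(Theorem~\ref{th:main}). We also treat It\^o covariates with merely measurable
coefficients (Theorem~\ref{th:int}) and degenerate diffusions
(Theorem~\ref{th:an}).

Theorem~\ref{th:main} rests on a two-sided estimate for the probability that a
diffusion started at a given point avoids an arbitrary open set
(Proposition~\ref{pr:surv}). Classifying balls or cubes by relative capacity is
a classical idea. Sznitman (1997), Maz'ya and Shubin (2005) and Aikawa (2015)
use it to estimate principal eigenvalues, and Chen, Xiao, Yang, Yuan and Zhang
(2026) prove a Hardy inequality with capacitary distance on every domain. An
eigenvalue does not record the cost of reaching a favorable region from the
starting point. In our problem that cost can decide the answer
(Example~\ref{ex:tube}), and we need it from above and from below.

\section{Quasi likelihood analysis and the main results}\label{sec:main}

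Let $\Theta$ be a bounded domain with Lipschitz boundary and let
$\ts\in\Theta$ be the true value. Write $A^{\otimes2}=AA^\star$ and
$A[B]=\Tr(AB^\star)$, where $\star$ is the transpose, and put
$S=\sigma^{\otimes2}$. The following two conditions are assumed throughout.
They are the regularity conditions $[H1^\sharp]$ of UY and involve no
nondegeneracy of $X$.

\begin{description}
\item[{[A1]}] $\sup_t\|b_t\|_q<\infty$ for all $q>1$, and
$\inf_{x,\theta}\det S(x,\theta)>0$. The derivatives
$\partial_x^i\partial_\theta^j\sigma$ $(i\le2,\ j\le4)$ are continuous and of
polynomial growth in $x$ uniformly in $\theta$, and $\sigma$ extends
continuously to $\bbR^d\times\bar\Theta$.
\item[{[A2]}] $X_t=X_0+\int_0^t\tilde b_s\,ds+\int_0^ta_s\,dW_s$, where
$W=(w,\tilde w)$ is a Wiener process, $\tilde b$ and $a$ are progressively
measurable, and $\|X_0\|_q+\sup_t(\|\tilde b_t\|_q+\|a_t\|_q)<\infty$ for all
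$q>1$.
\end{description}
The next condition is used only for the converse concerning Bayes type
estimators. It holds if $b_t$ is a H\"older function of $(t,X_t)$.
\begin{description}
\item[{[A$_b$]}] There is $\kappa\in(0,1/2]$ such that
$\|b_t-b_s\|_q\le C_q|t-s|^\kappa$ for all $q>1$.
\end{description}

With $\Delta_kY=Y_{t_k}-Y_{t_{k-1}}$, the quasi log likelihood is, up to a
constant,
\[
\bbH_n(\theta)=-\frac12\sum_{k=1}^n\Big\{\log\det S(X_{t_{k-1}},\theta)
+h^{-1}S^{-1}(X_{t_{k-1}},\theta)[(\Delta_kY)^{\otimes2}]\Big\}.
\]
Let $\hat\theta_n$ be a measurable maximizer of $\bbH_n$ on $\bar\Theta$. A
prior density $\pi$ is \emph{admissible} if it is continuous and bounded away
from $0$ and $\infty$. The Bayes type estimator is
$\tilde\theta_n=\int_\Theta\theta e^{\bbH_n}\pi\,d\theta\big/
\int_\Theta e^{\bbH_n}\pi\,d\theta$. Put
\[
\bbZ_n(u)=e^{\bbH_n(\ts+u/\sqrt n)-\bbH_n(\ts)},\qquad
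\Gamma^{ij}=\frac1{2T}\int_0^T\Tr\big(S^{-1}(\partial_{\theta_i}S)
S^{-1}(\partial_{\theta_j}S)\big)(X_t,\ts)\,dt,
\]
and let $\zeta\sim N(0,I_p)$ be independent of the underlying $\sigma$-field
$\cF$. The quasi likelihood analysis consists of three assertions.

\begin{description}
\item[(PLD)] For every $L>0$ there is $C_L$ such that, for all $n$ and $r>0$,
\[
P\Big[\sup_{|u|\ge r,\ \ts+u/\sqrt n\in\Theta}\bbZ_n(u)\ge e^{-r}\Big]
\le C_Lr^{-L}.
\]
\item[(ML)] $\Gamma$ is a.s.\ invertible, and $\sqrt n(\hat\theta_n-\ts)$
converges $\cF$-stably to $\Gamma^{-1/2}\zeta$ and is bounded in every $L^q$.
\item[(BE)] The same holds for $\tilde\theta_n$, for every admissible prior.
\end{description}
In (ML) and (BE), boundedness in every $L^q$ amounts to convergence of the
expectations of all continuous functions of polynomial growth to the
corresponding finite limits. These are the conclusions of Theorems 1 and 2 of
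UY.

All our criteria are expressed through
\[
f_\theta(x)=\frac{S(x,\theta)-S(x,\ts)}{|\theta-\ts|},\qquad
F(x,\theta)=|f_\theta(x)|.
\]
Suprema and infima of expressions involving $F$ are taken over
$\theta\in\Theta\setminus\{\ts\}$. We begin with elliptic diffusions.

\begin{description}
\item[{[D]}] $X$ has the law of a continuous time-homogeneous strong Markov
process $(P_x)_{x\in\bbR^d}$, started from the law of $X_0$, whose transition
density satisfies
\[
c_0^{-1}t^{-d/2}e^{-c_0|x-y|^2/t}\le p_t(x,y)\le
c_0t^{-d/2}e^{-|x-y|^2/(c_0t)}\qquad(0<t\le2).
\]
\end{description}
This holds when the drift is bounded and measurable and the diffusion
coefficient is bounded, H\"older continuous and uniformly elliptic; see
Menozzi, Pesce and Zhang (2021).

Let $\Phi(z)=\int_0^1t^{-d/2}e^{-|z|^2/t}dt$. For an open set $G$ put
\[
\capa(G)=\sup_\mu\Big(\iint\Phi(y-z)\,\mu(dy)\mu(dz)\Big)^{-1},
\qquad\capa(\emptyset)=0,
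\]
where $\mu$ runs over the probability measures with compact support in $G$. On
bounded sets, $\Phi$ is comparable to $1$, $1+\log^+(1/|z|)$ or $|z|^{2-d}$,
according as $d=1$, $d=2$ or $d\ge3$.

A \emph{cube} is a closed dyadic cube $K$ of side $\ell(K)\le1$, and $K^*$ is
the open concentric cube of twice the side. Two cubes, possibly equal or
nested, are \emph{neighbors} if they intersect and the ratio of their sides is
$1/2$, $1$ or $2$. Fix a small $\gamma>0$. Given an open set $\cE$, call $K$
\emph{blind} if
\[
\capa\big(\ell(K)^{-1}(\cE\cap K^*)\big)\le\gamma,
\]
and \emph{informative} otherwise. A \emph{chain} is a sequence
$K_0,\dots,K_j$ of blind cubes in which consecutive cubes are neighbors. Its
\emph{cost} is $j+\ell(K_j)^{-2}$. Let $N(x,\cE,\ep)\in[1,\infty]$ be the least
cost of a chain with $x\in K_0$ and $\ell(K_0)\le\ep$, and put
\[
N_\theta(x,\ep)=N\big(x,\{F(\cdot,\theta)>\ep\},\ep\big).
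\]
The two terms of the cost correspond to travelling to a region where $\theta$
is hard to distinguish from $\ts$, and to staying there.

\begin{description}
\item[{[G]}] For all $M,L>0$,
$\ \sup_\theta P\big[N_\theta(X_0,\ep)\le M\log(1/\ep)\big]=O(\ep^L)$ as
$\ep\downarrow0$.
\end{description}
If $X_0=x_0$ is deterministic, [G] is the deterministic condition
\begin{equation}\label{Gdet}
\lim_{\ep\downarrow0}\ \frac{\inf_\theta N_\theta(x_0,\ep)}{\log(1/\ep)}=\infty.
\end{equation}

\begin{theorem}\label{th:main}
Assume {\rm[D]}. There is $\gamma_0=\gamma_0(d,c_0)>0$ such that the following
holds for each $\gamma\in(0,\gamma_0]$. Condition {\rm[G]} implies {\rm(PLD)},
{\rm(ML)} and {\rm(BE)}. Conversely, {\rm(PLD)} implies {\rm[G]}, and under
{\rm[A$_b$]} so does {\rm(BE)}.
\end{theorem}

In particular, within the class [D] the validity of the quasi likelihood
analysis depends only on $S$, $\ts$ and the initial law. It depends neither on
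$T$ nor on the dynamics of $X$.

\begin{corollary}\label{co:one}
Assume {\rm[D]}, $d=1$ and $X_0=x_0$. Let $r(\ep)$ be the supremum over
$\theta$ of the length of the component of $\{F(\cdot,\theta)\le\ep\}$
containing $x_0$, the length being $0$ if there is no such component. Then
{\rm[G]} holds if and only if $r(\ep)^2\log(1/\ep)\to0$.
\end{corollary}

The next result needs no Markov property, no continuity of $a$, no uniform
ellipticity and no compactness. Put $A_t=a_t^{\otimes2}$.

\begin{description}
\item[{[I]}] There are an open set $U\subset\bbR^d$ and constants $\rho>0$,
$\rho'\ge0$ such that

(i) $J=\int_0^T(\det A_t)^{1/d}1_U(X_t)\,dt$ satisfies $E[J^{-q}]<\infty$ for
all $q>0$;

(ii) $\sup_\theta\int_UF(x,\theta)^{-\rho}(1+|x|)^{-\rho'}dx<\infty$.
\end{description}

\begin{theorem}\label{th:int}
Condition {\rm[I]} implies {\rm(PLD)}, {\rm(ML)} and {\rm(BE)}.
\end{theorem}

Section~\ref{sec:int} shows that this contains Theorems 1, 2 and 6 of UY. It
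also covers every smooth contrast that vanishes to finite order, however
singular its zero set.

Finally we allow $A_t$ to be singular at all times, as happens when time is a
component of $X$.

\begin{description}
\item[{[S]}] $dX_t=V_0(X_t)dt+\sum_{i\ge1}V_i(X_t)\circ dW_t^i$ with smooth
vector fields $V_i$, and $X_0$ takes values in a compact set $\cX_0$. All
$x$-derivatives of $S$ and $\partial_\theta S$ exist and are continuous on
$\bbR^d\times\bar\Theta$.
\end{description}
Let $\mathfrak F$ consist of the functions $f_\theta$,
$\theta\in\bar\Theta\setminus\{\ts\}$, and the directional derivatives
$\partial_\theta S(\cdot,\ts)[e]$, $|e|=1$. Call the model \emph{identifiable}
if there is no $f\in\mathfrak F$ such that, almost surely, $f(X_t)=0$ for all
$t\le T$.

\begin{theorem}\label{th:an}
Assume {\rm[S]}.

{\rm(i)} Suppose that for every $x\in\cX_0$ and $f\in\mathfrak F$ there are
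$j\ge0$ and $i_1,\dots,i_j\ge0$ with $V_{i_1}\cdots V_{i_j}f(x)\ne0$. Then
{\rm(PLD)}, {\rm(ML)} and {\rm(BE)} hold.

{\rm(ii)} Suppose that $X_0$ is deterministic and that all $V_i$ and all
$f\in\mathfrak F$ are real analytic on $\bbR^d$. If the model is identifiable,
then {\rm(PLD)}, {\rm(ML)} and {\rm(BE)} hold. Otherwise {\rm(PLD)} fails, and
under {\rm[A$_b$]} so does {\rm(BE)}.
\end{theorem}

Section~\ref{sec:index} reduces these theorems to statements about $\chi_0$.
Section~\ref{sec:surv} proves the avoidance estimate, and
Section~\ref{sec:pfmain} deduces Theorem~\ref{th:main}. Examples follow in
Section~\ref{sec:ex}. Theorems~\ref{th:int} and~\ref{th:an} are proved in
Section~\ref{sec:crit}, and the statistical converses in
Section~\ref{sec:nec}.

\section{The key index and the large deviation inequality}\label{sec:index}

As in UY, put
\begin{gather*}
Q(x,\theta)=\Tr\big(S^{-1}(x,\theta)S(x,\ts)-I\big)
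-\log\det\big(S^{-1}(x,\theta)S(x,\ts)\big),\\
\bbY(\theta)=-\frac1{2T}\int_0^TQ(X_t,\theta)\,dt,\qquad
\chi_0=\inf_{\theta\ne\ts}\frac{-\bbY(\theta)}{|\theta-\ts|^2}.
\end{gather*}
A family of events indexed by $\ep\downarrow0$ is \emph{negligible} if the
probabilities are $O(\ep^L)$ for every $L$. For a family indexed by an integer
$n$, take $\ep=1/n$. We keep the name that UY give to their nondegeneracy
condition.
\begin{description}
\item[{[H2]}] The events $\{\chi_0<\ep\}$ are negligible.
\end{description}
Theorems 3--5 of UY state that, under [A1] and [A2],
\begin{equation}\label{UY}
\text{[H2]}\ \Longrightarrow\ \text{(PLD), (ML) and (BE)}.
\end{equation}
We prove the following converse in Section~\ref{sec:nec}.

\begin{theorem}\label{th:nec}
{\rm(PLD)} implies {\rm[H2]}. Under {\rm[A$_b$]}, {\rm(BE)} implies {\rm[H2]}.
\end{theorem}

It remains to decide when [H2] holds. Below, $c$ and $C$ are positive constants
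that may change from line to line. Likewise $\Xi\ge1$ denotes a random variable
that does not depend on $\theta$ and is bounded in every $L^q$, uniformly in
$n$ if it depends on $n$. The events $\{\Xi>\ep^{-\delta}\}$ are negligible for
each $\delta>0$. By [A2] and Kolmogorov's criterion, the supremum norm and the
$1/3$-H\"older norm of $X$ are at most $\Xi$. Put
$\bar F(\theta)=\sup_{t\le T}F(X_t,\theta)$.

\begin{lemma}\label{le:red}
For all $\theta\ne\ts$,
\begin{equation}\label{YF}
\Xi^{-1}\bar F(\theta)^5\le\frac{-\bbY(\theta)}{|\theta-\ts|^2}
\le\Xi\bar F(\theta)^2.
\end{equation}
Moreover, {\rm[H2]} is equivalent to
\begin{equation}\label{red}
\sup_\theta P[\bar F(\theta)<\ep]=O(\ep^L)\quad\text{for every }L>0.
\end{equation}
\end{lemma}

\begin{proof}
We have $Q=\sum_i(\lambda_i-1-\log\lambda_i)$, where the $\lambda_i$ are the
eigenvalues of $S(x,\theta)^{-1/2}S(x,\ts)S(x,\theta)^{-1/2}$. Since $S$ and
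$S^{-1}$ have polynomial growth,
\begin{equation}\label{QF}
C^{-1}(1+|x|)^{-C}F^2\le|\theta-\ts|^{-2}Q\le C(1+|x|)^CF^2.
\end{equation}
For $\theta=\ts+re$ with $|e|=1$ and $r$ small,
\begin{equation}\label{polar}
f_\theta(x)=\int_0^1\partial_\theta S(x,\ts+sre)[e]\,ds.
\end{equation}
Using (\ref{polar}) near $\ts$ and the definition elsewhere, we get
\begin{equation}\label{lip}
|f_\theta(x)|+|\partial_xf_\theta(x)|\le C(1+|x|)^C.
\end{equation}
So the supremum norm and the $1/3$-H\"older norm of $t\mapsto F(X_t,\theta)$
are at most $\Xi$. This function is therefore at least $\bar F(\theta)/2$ on an
interval of length $\bar F(\theta)^3/\Xi$. With (\ref{QF}) this gives
(\ref{YF}), and the upper bound in (\ref{YF}) shows that [H2] implies
(\ref{red}).

For the converse, note that $f_\theta(x)$ is Lipschitz in $(r,e)$ near $\ts$
and Lipschitz in $\theta$ away from $\ts$, with constants $C(1+|x|)^C$. Hence
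there is a deterministic set of $O(\ep^{-2p})$ parameters such that every
$\bar F(\theta)$ is within $\Xi\ep^2$ of the value at one of them. By
(\ref{red}) and a union bound, $\inf_\theta\bar F(\theta)\ge\ep/2$ outside
negligible events. By (\ref{YF}), $\chi_0\ge\ep^6$ outside negligible events.
\end{proof}

\section{The probability of avoiding an open set}\label{sec:surv}

In this section $X$ is the Markov process of [D], defined for all $t\ge0$, with
its usual filtration $(\cF_t)$. The open set $\cE$ is arbitrary. Constants
depend only on $d,c_0,T$ and $\gamma$, and never on $\cE$.

\begin{proposition}\label{pr:surv}
There is $\gamma_0(d,c_0)>0$ such that, for $\gamma\in(0,\gamma_0]$,
$x\in\bbR^d$ and $\ep\in(0,1/2]$,
\begin{equation}\label{upper}
P_x\big[X_t\notin\bar\cE\text{ for all }t\le T\big]
\le C\ep^{-C}e^{-cN(x,\cE,\ep)}.
\end{equation}
If $\dist(x,\cE)\ge2\sqrt d\,\ep$, then also
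\begin{equation}\label{lower}
P_x\big[X_t\notin\cE\text{ for all }t\le T\big]\ge e^{-CN(x,\cE,\ep)}.
\end{equation}
\end{proposition}

We always take $\gamma_0$ smaller than $1/2$ and smaller than the capacity of a
ball of radius $1/8$. Thus $K$ is informative whenever $\cE\cap K^*$ contains a
ball of radius $\ell(K)/8$.

For (\ref{lower}) we steer $X$ along a chain. For (\ref{upper}) we show that a
path which avoids $\cE$ is unlikely to meet many informative cubes, and that a
path which meets few of them yields a chain of small cost.

\subsection{Preliminary estimates}

The first lemma is the usual comparison of hitting probabilities with capacity;
compare Benjamini, Pemantle and Peres (1995).

\begin{lemma}\label{le:hit}
Let $K$ be a cube of side $\ell$.

{\rm(i)} For each $a\ge0$ there are $c(a)\in(0,1)$ and $R(a)\ge1$ with the
following property. If $K$ is informative and $\dist(x,K)\le a\ell$, then with
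$P_x$-probability at least $c(a)$ the process enters $\cE$ by time $\ell^2$ and
before it leaves the ball $B(x,R(a)\ell)$.

{\rm(ii)} If $K$ is blind, then
$\ell^{-d}\int_KP_x[X\text{ enters }\cE\cap K^*\text{ by time }\ell^2]\,dx
\le c_1\gamma$.

{\rm(iii)} If $K'$ is a neighbor of $K$ and $x\in K$, then
$P_x[X([0,\ell^2])\subset K^*,\ X_{\ell^2}\in K']\ge c_2$.

The positive constants $c_1,c_2$ depend only on $d$ and $c_0$.
\end{lemma}

\begin{proof}
The process $\ell^{-1}X_{\ell^2t}$ satisfies [D] with the same constant, so let
$\ell=1$. Put $G=\cE\cap K^*$. For $y,z\in K^*$, the integral
$\int_0^1p_t(y,z)dt$ is comparable to $\Phi(y-z)$. By scaling and Kolmogorov's
criterion,
\begin{equation}\label{exit}
P_x\Big[\sup_{s\le t}|X_s-x|\ge R\sqrt t\Big]\le CR^{-4}\qquad(t\le1).
\end{equation}

(i) Take a probability measure with compact support in $G$ and energy less than
$1/\gamma$. Since $\Phi$ is positive definite, mollification does not increase
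the energy. So we may assume that the measure has a bounded density $g$. The
variable $Z=\int_{1/2}^1g(X_t)dt$ satisfies $E_x[Z]\ge c$ and
$E_x[Z^2]\le C/\gamma$, where $c$ depends on $a$. Hence
$P_x[Z>0]\ge c\gamma$. Now take $R$ large in (\ref{exit}).

(ii) Start $X$ uniformly on $K$, and let $H\subset G$ be compact. Let $\mu$ be
the law of the first point of $H$ visited, restricted to the event that $H$ is
hit by time $1$. The expected occupation measure of $X$ on $[0,2]$ has density
at most $C$. By the strong Markov property, this density is at least
$c\,\Phi*\mu$ almost everywhere on $K^*$. By lower semicontinuity,
$\Phi*\mu\le C$ everywhere on $K^*$. The energy of $\mu$ is thus at most
$C\mu(H)$, whence $\mu(H)\le C\capa(G)$. Let $H$ increase to $G$.

(iii) There is a ball $B(y,1/8)\subset K'$ such that the $1/4$-neighborhood of
the segment $[x,y]$ lies in $K^*$. Divide the segment and the time interval
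$[0,1]$ into $j^2$ equal parts, with $j$ large. Suppose that $X$ starts within
$1/j$ of one division point. By [D], after time $j^{-2}$ it is within $1/j$ of
the next with probability at least $c$, where $c$ does not depend on $j$. By
(\ref{exit}), we can fix $j\ge8$ so that the probability of moving by $1/8$ in
this time is at most $c/2$. Take $c_2=(c/2)^{j^2}$.
\end{proof}

The second lemma is a version for cubes of the mesh refinement bound of Binev,
Dahmen and DeVore (2004), and it is proved by a charging argument like theirs.
The \emph{parent} of a cube of side less than $1$ is the cube of twice the side
that contains it.

\begin{lemma}\label{le:tile}
Let $\cM$ be a finite family of cubes. There is a family $\cT$ of cubes, closed
under taking parents, with $\#\cT\le C\#\cM$ and the following property. Call
$K\notin\cT$ a leaf if $\ell(K)=1$ or its parent is in $\cT$. Then the leaves
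tile $\bbR^d$, no leaf is in $\cM$, and intersecting leaves are neighbors.
\end{lemma}

\begin{proof}
Start from $\cT=\emptyset$ and add new cubes one at a time, for as long as
possible, by either rule:
\begin{itemize}
\item[(a)] add a cube of $\cM$ that has side $1$ or whose parent is in $\cT$;
\item[(b)] add a cube of side $2\ell(K)\le1$ that intersects some $K\in\cT$.
\end{itemize}
Tracing back the uses of (b), we find for each $K\in\cT$ a cube $g(K)\in\cM$
that was added by (a) no later than $K$. It satisfies $\ell(g(K))\le\ell(K)$,
and the centers of the two cubes are within $2\sqrt d\,\ell(K)$. In particular
the construction stops.

By (b), $\cT$ is closed under taking parents, so the leaves tile $\bbR^d$. By
(a), no leaf is in $\cM$. Suppose that two leaves $K,K'$ intersect and
$\ell(K')\ge4\ell(K)$. Rule (b), applied to the parent of $K$, puts a subcube
of $K'$ in $\cT$. Then $K'\in\cT$, which is a contradiction.

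To count $\cT$, fix $K\in\cT$. Put $K_1=g(K)$, and put
$K_{i+1}=g(\text{parent of }K_i)$ as long as $\ell(K_i)<1$. These cubes of
$\cM$ were added at strictly decreasing times. So they are distinct, and the
sequence ends with a cube of side $1$. Also $\ell(K_{i+1})\le2\ell(K_i)$, and
the centers of $K_i$ and $K_{i+1}$ are within $5\sqrt d\,\ell(K_i)$. Let $j$ be
the first index with $\sum_{i\le j}\ell(K_i)\ge\ell(K)$. Since sides are powers
of $2$, the cubes $K_1,\dots,K_j$ have side at most $\ell(K)$. Their centers
are within $7\sqrt d\,\ell(K)$ of that of $K$. Hence
\[
1\le\sum_{K'\in\cM}\frac{\ell(K')}{\ell(K)}\,
1\big\{\ell(K')\le\ell(K),\ \dist(K,K')\le7\sqrt d\,\ell(K)\big\}.
\]
Sum over $K\in\cT$. For fixed $K'$, boundedly many cubes $K$ of each side
contribute, and the sum over sides is geometric. Thus $\#\cT\le C\#\cM$.
\end{proof}

\subsection{The number of informative cubes on a path}

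Each informative cube that $X$ meets gives it a fixed chance to enter $\cE$.
Nested cubes may share the same chance, so these probabilities cannot simply be
multiplied. We compensate by a weight that counts the cubes still close to the
current position. It plays the part of the small power of the distance to the
boundary in the strong barriers of Ancona (1986).

In this subsection all cubes are informative. Let $t_K=\inf\{t\ge0:X_t\in K\}$;
we say that $K$ is \emph{hit} at time $t_K$. Put
\[
\cN_t=\#\{K:t_K\le t\},\qquad\tau_\infty=\inf\{t:\cN_t=\infty\}.
\]
If $X_t\in\cE$, then $\tau_\infty\le t$, because $\cE$ is open. If $X([0,T])$
does not meet $\bar\cE$, then $\tau_\infty>T$. Let $R=R(0)$ and, for
$t\ge t_K$,
\[
z_K(t)=\frac{\sup_{t_K\le s\le t}|X_s-X_{t_K}|}{R\,\ell(K)}.
\]
A cube with $t_K\le t$ is \emph{fresh} at $t$ if $z_K(t)\le1$, and
\emph{active} at $t$ if $z_K(t)<2$. An active cube is within $2R\ell(K)$ of
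$X_t$, so at most a constant number $C_0$ of cubes of each side are active. The
weight is
\[
\Psi_t=\sum_{K:\,t_K\le t}\min\{1,(2-z_K(t))^+\}.
\]

For a stopping time $\tau$, define on $\{\tau<\tau_\infty\}$
\begin{align*}
D_k(\tau)&=\tau_\infty\wedge\inf\{t>\tau:\text{ at least $k$ cubes hit in
$(\tau,t]$ are fresh at }t\},\\
\nu_k(\tau)&=\#\{K:\tau<t_K<D_k(\tau)\}.
\end{align*}
If $D_k(\tau)<\tau_\infty$, the infimum is attained, at a time when a cube is
hit.

\begin{lemma}\label{le:nest}
For all $k\ge1$ and $\eta>0$ there is an integer $M=M(k,\eta)\ge1$ such that
$P_x[\nu_k(\tau)\ge M\mid\cF_\tau]\le\eta$ on $\{\tau<\tau_\infty\}$, for every
stopping time $\tau$.
\end{lemma}

\begin{proof}
We have $\nu_1=0$. Suppose that the claim holds for $k$, and put $c=c(0)$ and
$M=M(k,c/2)$. We first show that
\begin{equation}\label{half}
P_x[\nu_{k+1}(\tau)<M+k\mid\cF_\tau]\ge c/2.
\end{equation}
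Let $\tau_1=D_1(\tau)$. If $\tau_1=\tau_\infty$, or if more than $k$ cubes are
hit at $\tau_1$, then $\nu_{k+1}(\tau)=0$. Otherwise choose a cube $K$ hit at
$\tau_1$. By Lemma~\ref{le:hit}(i), given $\cF_{\tau_1}$, it stays fresh until
$\tau_\infty$ with probability at least $c$. In that case
$D_{k+1}(\tau)\le D_k(\tau_1)$, so $\nu_{k+1}(\tau)\le k+\nu_k(\tau_1)$. The
event $\nu_k(\tau_1)\ge M$ has conditional probability at most $c/2$. This
proves (\ref{half}).

Let $\tau'$ be the first time at which $\cN_t-\cN_\tau\ge M+k$. The event
$\{\nu_{k+1}(\tau)\ge M+k\}$ equals $\{\tau'<D_{k+1}(\tau)\}$, which is in
$\cF_{\tau'}$. On it, at most $k$ cubes are hit at $\tau'$, and
$D_{k+1}(\tau)\le D_{k+1}(\tau')$. Hence
$\nu_{k+1}(\tau)\le M+2k+\nu_{k+1}(\tau')$ there. Since (\ref{half}) holds for
all stopping times, induction on $j$ gives
\[
P_x[\nu_{k+1}(\tau)\ge j(M+2k)\mid\cF_\tau]\le(1-c/2)^j.\qedhere
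\]
\end{proof}

\begin{lemma}\label{le:exp}
There are constants $\alpha>\beta>0$ such that, for all $x$ and $y>0$,
\[
P_x\Big[\sup_{t<\tau_\infty}(\beta\cN_t-\alpha\Psi_t)\ge y\Big]\le2e^{-y}.
\]
\end{lemma}

\begin{proof}
Put $c'=c(2R)$, $R'=\max\{R(2R),4R\}$ and $C_1=2C_0R'/R$. Choose, in this
order,
\[
\alpha=\frac{c'}{8C_1},\qquad k\text{ with }e^{-\alpha k/2}\le\frac12,\qquad
M=M(k,c'/2),\qquad\beta=\min\Big\{\frac\alpha2,\frac{c'}{8M}\Big\}.
\]
Let $\Lambda_t=\beta\cN_t-\alpha\Psi_t$ for $t<\tau_\infty$, and
$\Lambda_t=-\infty$ for $\tau_\infty\le t\le\infty$. A fresh cube contributes
$\beta-\alpha\le-\alpha/2$ to $\Lambda_t$, and any cube contributes at most
$\beta$. In particular $\Lambda_0\le0$.

Given a stopping time $\tau$, we define a later stopping time $\tau'$ on
$\{\tau<\tau_\infty\}$ such that
\begin{equation}\label{step}
\sup_{\tau\le t\le\tau'}(\Lambda_t-\Lambda_\tau)\le c'/4,\qquad
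E_x[e^{\Lambda_{\tau'}-\Lambda_\tau}\mid\cF_\tau]\le1.
\end{equation}
If no cube is active at $\tau$, take $\tau'=D_1(\tau)$. Then $\Lambda$ is
constant on $[\tau,\tau')$ and does not increase at $\tau'$.

Otherwise let $\ell$ be the smallest side of an active cube. Let $\tau'$ be the
minimum of three times: the first exit from $B(X_\tau,R'\ell)$ after $\tau$,
the time $D_k(\tau)$, and the first time at which $\cN_t-\cN_\tau\ge M$. Let
$t\in[\tau,\tau']$, $t<\tau_\infty$. Between $\tau$ and $t$, the contribution
to $\Psi$ of the cubes hit by time $\tau$ decreases by at most
\[
\sum_{K\text{ active at }\tau}\frac{R'\ell}{R\,\ell(K)}\le C_1.
\]
Fewer than $M$ cubes are hit in $(\tau,t)$, and those hit at $t$ are fresh.
Hence $\Lambda_t-\Lambda_\tau\le\alpha C_1+\beta M\le c'/4$. If
$\tau'=D_k(\tau)$, then either $\tau'=\tau_\infty$ or at least $k$ of the new
cubes are fresh at $\tau'$. In both cases
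$\Lambda_{\tau'}-\Lambda_\tau\le c'/4-\alpha k/2$.

Now $\tau'=D_k(\tau)$ whenever $X$ enters $\cE$ before leaving the ball and
$\nu_k(\tau)<M$. By Lemma~\ref{le:hit}(i), applied to an active cube of side
$\ell$, and by Lemma~\ref{le:nest}, this has conditional probability at least
$c'/2$. Therefore
\[
E_x[e^{\Lambda_{\tau'}-\Lambda_\tau}\mid\cF_\tau]\le e^{c'/4}(1-c'/4)\le1,
\]
which proves (\ref{step}).

Put $\tau_0=0$ and $\tau_{i+1}=\tau_i'$, keeping the sequence constant once it
reaches $\tau_\infty$. Then $e^{\Lambda_{\tau_i}}$ is a nonnegative
supermartingale with initial value at most $1$. In each step that ends before
$\tau_\infty$, either a new cube is hit or, because $R'\ge4R$, an active cube
becomes inactive for ever. So only finitely many steps end before any given
$t<\tau_\infty$. The maximal inequality and the first part of (\ref{step}) give
the bound $e^{c'/4-y}\le2e^{-y}$.
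\end{proof}

\subsection{Proof of Proposition \ref{pr:surv}}

\emph{The lower bound.} Put $B=2^{d+1}c_0/c_2$ and take $\gamma_0$ so small
that $Bc_1\gamma_0\le c_2/2$. Let $K$ be blind and let $K'$ be a neighbor.
Start $X$ from a law on $K$ with density at most $B\ell(K)^{-d}$. By
Lemma~\ref{le:hit}(ii) and (iii), with probability at least $c_2/2$ the process
stays in $K^*\setminus\cE$ up to time $\ell(K)^2$ and ends in $K'$. By [D],
given this event, the end point has density at most
\[
2c_0c_2^{-1}\ell(K)^{-d}\le B\ell(K')^{-d}.
\]
So the step can be repeated from $K'$ if $K'$ is blind.

Take a chain $K_0,\dots,K_j$ of cost $N=N(x,\cE,\ep)<\infty$. The assumption on
$\dist(x,\cE)$ gives $K_0^*\cap\cE=\emptyset$. The conclusions above therefore
also hold for a first step started at the point $x$. Follow the chain, and then
make $\lceil T\ell(K_j)^{-2}\rceil$ steps from $K_j$ to itself. This takes time
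at least $T$ and uses at most $(T+1)N$ steps, which proves (\ref{lower}).

\medskip\noindent
\emph{The upper bound.} Let $s=2^{-j}$ with $j\ge0$, and put $m=s^{-2}$. Let
$G$ be the set of points $y$ such that $\dist(y,K)>2R\ell(K)$ for every
informative cube $K$ of side at most $s$. From any point outside $G$, the
process enters $\cE$ within time $1/m$ with probability at least $c'=c(2R)$. So
it avoids both $\cE$ and $G$ on $[0,T]$ with probability at most
$(1-c')^{\lfloor Tm\rfloor}$. We combine this with Lemma~\ref{le:exp} for
$y=m$. Outside an event of probability $Ce^{-cm}$, every path that avoids
$\bar\cE$ on $[0,T]$ has a time $t\le T$ with
\begin{equation}\label{good}
X_t\in G,\qquad\beta\cN_t\le m+\alpha\Psi_t.
\end{equation}

We claim that the existence of one such path implies
\begin{equation}\label{cost}
N(x,\cE,\ep)\le C_2\big(m+\log(1/\ep)\big).
\end{equation}
Since $X_t\in G$, all cubes active at $t$ have side greater than $s$. So
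$\Psi_t\le C_0j$, and (\ref{good}) gives $\cN_t\le Cm$. Let $\cM$ consist of
the informative cubes that meet $X([0,t])$, together with all cubes of side
greater than $\ep$ that contain $x$. Lemma~\ref{le:tile} gives a family $\cT$
with $\#\cT\le C(m+\log(1/\ep))$. The leaves that meet $X([0,t])$ are blind,
and those that contain $x$ have side at most $\ep$.

The set $X([0,t])$ is compact and connected. So there is a chain of distinct
leaves meeting it, which begins with a leaf containing $x$ and ends with a leaf
containing $X_t$. At most $2^d\#\cT$ leaves have side less than $1$. If the
chain contains a leaf of side at least $s$, stop at the first such leaf.
Otherwise, extend the chain by the successive ancestors of its last leaf, up to
side $s$. These ancestors belong to $\cT$, and they are blind because they
contain $X_t\in G$. In both cases the cost is at most $(2^d+1)\#\cT+m$. This
proves (\ref{cost}).

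Thus the probability in (\ref{upper}) is at most $Ce^{-cm}$ for every $m=4^j$
that violates (\ref{cost}). If no $m$ does, (\ref{upper}) is trivial. If
$N=\infty$, let $m\to\infty$. Otherwise the largest such $m$ satisfies
$4m\ge N/C_2-\log(1/\ep)$, and (\ref{upper}) follows.\qed

\section{Proof of Theorem \ref{th:main} and Corollary \ref{co:one}}
\label{sec:pfmain}

\begin{proof}[Proof of Theorem \ref{th:main}]
By (\ref{UY}), Theorem~\ref{th:nec} and Lemma~\ref{le:red}, it suffices to show
that [G] is equivalent to (\ref{red}). Let $\cE=\{F(\cdot,\theta)>\ep\}$. If
$\bar F(\theta)<\ep$, then $X$ avoids $\bar\cE$. So (\ref{upper}) gives
\[
P[\bar F(\theta)<\ep]\le P[N_\theta(X_0,\ep)\le M\log(1/\ep)]+C\ep^{cM-C}.
\]
As $M$ is arbitrary, [G] implies (\ref{red}).

Conversely, suppose that $N_\theta(x,\ep)\le M\log(1/\ep)$ and
$|x|\le\ep^{-\delta}$. The first cube $K_0$ of an optimal chain is blind, so
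$K_0^*$ contains a point where $F(\cdot,\theta)\le\ep$. Fix $\delta>0$ small.
By (\ref{lip}), for small $\ep$ we have $F(\cdot,\theta)<\sqrt\ep$ on the
closed ball $\bar B$ with center $x$ and radius $2\sqrt d\,\ep$. Blind cubes
remain blind when $\cE$ is replaced by $\cE\setminus\bar B$. Applying
(\ref{lower}) to this set, we get $P_x[\bar F(\theta)<\sqrt\ep]\ge\ep^{CM}$.
Hence
\[
P[N_\theta(X_0,\ep)\le M\log(1/\ep)]\le
\ep^{-CM}P[\bar F(\theta)<\sqrt\ep]+P[|X_0|>\ep^{-\delta}],
\]
and (\ref{red}) implies [G].
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:one}]
For $d=1$ we have $\Phi\le2$, so every nonempty open set has capacity at least
$1/2$. Thus $K$ is blind exactly when $F(\cdot,\theta)\le\ep$ on $K^*$. A chain
starting at $x_0$ stays in the component of $x_0$, so
$\inf_\theta N_\theta(x_0,\ep)\ge r(\ep)^{-2}$. This proves sufficiency.

Suppose that $r(\ep)^2\log(1/\ep)$ does not tend to $0$. Then, along a sequence
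$\ep\to0$, there are $\theta$ and an interval of length
$r=c(\log(1/\ep))^{-1/2}$, with end point $x_0$, on which
$F(\cdot,\theta)\le\ep$. By (\ref{lip}), $F(\cdot,\theta)\le C\ep$ on the
$2\ep$-neighborhood of this interval. Go from $x_0$ to the midpoint through
cubes whose side is comparable to a small multiple of $\ep+\dist(K,x_0)$. This
gives $N_\theta(x_0,C\ep)\le C'(\log(1/\ep)+r^{-2})$, so (\ref{Gdet}) fails.
\end{proof}

\section{Examples}\label{sec:ex}

In the first two examples $X$ satisfies [D], $X_0=0$, and
$S(x,\theta)=e^{\theta\psi(x)}$ is scalar, with $\psi$ smooth and bounded. Then
$F$ is comparable to $|\psi|$, uniformly in $\theta$. Both $\chi_0$ and
$\Gamma$ are comparable to $\int_0^T\psi(X_t)^2dt$. So if [G] fails,
$\Gamma^{-1/2}\zeta$ has an infinite moment, and all of (PLD), (ML) and (BE)
fail. Fix $\lambda>0$ and put $r_\ep=(\log(1/\ep))^{-1/\lambda}$.

\begin{example}\label{ex:flat}
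Let $\psi(x)=\exp(-|x|^{-\lambda})$ on $\bbR^d$. Then $\chi_0>0$ a.s.\ for
every $\lambda$. The set $\{F\le\ep\}$ lies between two balls centered at $0$
with radii comparable to $r_\ep$. So blind cubes have side at most $Cr_\ep$,
while the cubes $[0,2^{-j}]^d$ of side at most $cr_\ep$ are blind. Hence
\[
cr_\ep^{-2}\le N_\theta(0,\ep)\le C\big(\log(1/\ep)+r_\ep^{-2}\big).
\]
The quasi likelihood analysis holds if and only if $\lambda<2$. Thus a zero of
infinite order can be harmless, although both criteria of UY exclude it. For
$\lambda\ge2$ the model is smooth and identifiable on almost every path, and
convergence of moments fails.
\end{example}

\begin{example}\label{ex:tube}
Let $d=2$ and $\psi(x)=\exp(-|x_1|^{-\lambda})\varphi(x_2)$. If
$\varphi\equiv1$, the argument above again gives the condition $\lambda<2$. Now
let $\varphi$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$.
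Blind cubes that meet the strip $\{|x_2|\le1/2\}$ have side at most $Cr_\ep$. A
chain ending in the strip costs at least $cr_\ep^{-2}$, and a chain leaving it
costs at least $cr_\ep^{-1}$. Following the $x_2$-axis out of the support of
$\psi$ costs at most $C(\log(1/\ep)+r_\ep^{-1})$. The condition is now
$\lambda<1$. For $1\le\lambda<2$ the two models agree near the initial point,
and only the first admits the quasi likelihood analysis. So no criterion that
is local at the initial point can be necessary and sufficient.
\end{example}

\begin{example}
Let $X_t=(t,w_t,\int_0^tw_sds)$ and
$S(x,\theta)=\exp(\sum_{i=1}^3\theta_i\sin x_i)$. The matrix $A_t$ has rank
one, so the ellipticity assumption of UY fails. Suppose that
$\sum_iv_i\sin X^i_t=0$ for all $t$, almost surely. Quadratic variation gives
$v_2=0$. Taking expectations gives $v_1=0$, and then $v_3=0$. So the model is
identifiable, and Theorem~\ref{th:an}(ii) applies at every $\ts$.
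\end{example}

\section{An integral criterion and an analytic criterion}\label{sec:crit}

\subsection{Proof of Theorem \ref{th:int} and comparison with earlier criteria}
\label{sec:int}

We use a form of Krylov's occupation estimate; see Krylov (1980, Chapter 2). We
include a proof because our coefficients are unbounded. Write $|G|$ for the
Lebesgue measure of $G$.

\begin{lemma}\label{le:kry}
For a bounded open set $G$ let $J_G=\int_0^T(\det A_t)^{1/d}1_G(X_t)dt$. Then
$\|J_G\|_q\le C_q|G|^{1/d}$ for every $q>1$, with $C_q$ independent of $G$.
\end{lemma}

\begin{proof}
Let $B(0,r)$ have the same volume as $G$. By Brenier (1991), there is a convex
function $\phi$ whose gradient maps Lebesgue measure on $G$ to Lebesgue measure
on $B(0,r)$. We may take $\phi$ to be $r$-Lipschitz on $\bbR^d$. By McCann
(1997), the absolutely continuous part of its Hessian has determinant $1$
a.e.\ on $G$. The singular part is nonnegative. Let $\eta_j$ be smooth
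mollifiers with supports shrinking to $0$, and put $\phi_j=\phi*\eta_j$. The
arithmetic-geometric mean inequality gives
\[
A[\partial_x^2\phi_j]\ge d\,(\det A)^{1/d}\,(1_G*\eta_j)
\]
for every nonnegative definite $A$. Since $|\partial_x\phi_j|\le r$, It\^o's
formula, Burkholder's inequality and [A2] give
$\|\int_0^TA_t[\partial_x^2\phi_j(X_t)]dt\|_q\le C_qr$. As $G$ is open,
$1_G*\eta_j\to1$ at every point of $G$. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:int}]
Fix $\delta>0$ with $\rho'\delta\le\rho/2$, and let
$G=\{x\in U:F(x,\theta)<\ep,\ |x|<\ep^{-\delta}\}$. By [I](ii),
$|G|\le C\ep^{\rho/2}$. If $\bar F(\theta)<\ep$ and
$\sup_t|X_t|<\ep^{-\delta}$, then $J_G=J$. This event has probability at most
\[
E[(J_G/J)^q]\le\|J_G\|_{2q}^q\|J^{-1}\|_{2q}^q\le C_q\ep^{q\rho/(2d)}
\]
for every $q$, uniformly in $\theta$. So (\ref{red}) holds, and
Lemma~\ref{le:red} and (\ref{UY}) apply.
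\end{proof}

We now check that the hypotheses of UY imply [I]. Let $\tau\le T_0<T$ be a
stopping time such that $X_\tau$ lies in a compact set $\cX_0$. Suppose that,
for some $c>0$,
\begin{equation}\label{persist}
\text{the events }\Big\{\inf_{\tau\le t\le\tau+\ep}\det A_t<c\Big\}
\text{ are negligible.}
\end{equation}
Let $U$ be any open neighborhood of $\cX_0$. By H\"older continuity, $X$ stays
in $U$ on $[\tau,\tau+\ep]$ outside negligible events. So $J\ge c^{1/d}\ep$
outside negligible events, and [I](i) holds.

\begin{remark}
Condition $[A2]$(ii) of UY requires $A_\tau$ to be bounded and uniformly
nondegenerate, and $a$ to be right-continuous at $\tau$. We read the
right-continuity as uniform in $\omega$, in line with the uniform bounds in
their proof. It then implies (\ref{persist}). Pathwise right-continuity alone
is not enough. Indeed, let $T=1$, let $\eta$ be $\cF_0$-measurable and uniform
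on $(0,1)$, and take $X_t=w_{t\wedge\eta}$, $S=e^{\theta\sin x}$ and $\tau=0$.
Then $\chi_0\le\sup_{t\le\eta}w_t^2$, so $P[\chi_0<\ep]\ge c\ep$.
\end{remark}

For [I](ii), by (\ref{QF}) and compactness, it suffices that each point of
$\cX_0\times\bar\Theta$ has a neighborhood on which
$|\theta-\ts|^{-2}Q\ge|g|^\varrho$, for some $\varrho>0$ and some function $g$
with
\begin{equation}\label{sub}
|\{x:|g(x,\theta)|\le\ep\}|\le C\ep^{c}\quad\text{uniformly in }\theta.
\end{equation}

Suppose that the $x$-derivatives of $g$ up to order $j$ are jointly continuous,
and that one derivative of order $j$, possibly mixed, is nonzero at the point.
The case $j=0$ is trivial. If $j\ge1$, some directional derivative of order $j$
is bounded away from zero near the point. On each line in that direction, the
sublevel set has length at most $C\ep^{1/j}$, by the one-dimensional sublevel
estimate (see Carbery, Christ and Wright (1999)). Fubini's theorem gives
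(\ref{sub}). Condition $[A3]$ of UY is the special case in which $g$ depends on
$x$ through one linear coordinate. The singular example
$g=x_1(x_1^2-\theta x_2^4)$ from their last section is covered as well, since
$\partial_{x_1}^3g=6$.

Condition $[A3']$ of UY provides, near each $x_0$ and on each of finitely many
sets covering $\Theta$, a function
\[
g=c\prod_j\big(|\xi\cdot x-g_j(P_\xi^\perp x,\theta)|\wedge\ep_0\big)^{K_j},
\]
where $P_\xi^\perp$ is the projection orthogonal to the unit vector $\xi$.
Integrating along $\xi$ gives (\ref{sub}) with exponent $1/\sum_jK_j$. The
Lipschitz property that they require of the $g_j$ is not needed, as
measurability suffices.

\subsection{Proof of Theorem \ref{th:an}}

Part (i) follows the probabilistic proof of H\"ormander's theorem. We use this
case of the lemma of Norris (1986); see Nualart (2006, Lemma 2.3.2). Let
$dZ=Z^0dt+\sum_{i\ge1}Z^idW^i$, where $Z^0$ is itself an It\^o process driven
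by $W$. Suppose that all $Z^i$, $i\ge0$, and the coefficients of $Z^0$ are
bounded by a constant. Then the events
\begin{equation}\label{norris}
\Big\{\int_0^TZ_t^2dt<\eta^9,\quad
\sum_{i\ge0}\int_0^T(Z_t^i)^2dt\ge\eta\Big\}
\end{equation}
are negligible as $\eta\downarrow0$, uniformly over all $Z$ with the same
bound.

(i) Let ${\cal L}=V_0+\frac12\sum_{i\ge1}V_i^2$. The words in
${\cal L},V_1,V_2,\dots$ span the same operators as the words in
$V_0,V_1,V_2,\dots$. By (\ref{polar}), $\mathfrak F$ is compact in
$C^\infty(\bbR^d)$. So there are $j$, $c>0$ and $r>0$ with the following
property. For each $f\in\mathfrak F$ and $x\in\cX_0$, some word $D$ in
${\cal L},V_1,V_2,\dots$ of length at most $j$ satisfies $|Df|\ge c$ on
$B(x,r)$.

Let $\varphi$ be a smooth function with compact support and values in $[0,1]$,
equal to $1$ on the $r$-neighborhood of $\cX_0$. Let $\tau$ be the exit time of
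$X$ from $B(X_0,r)$. Summing over the words of length at most $j$, we have
\begin{equation}\label{words}
\sum_D\int_0^T|D(\varphi f_\theta)(X_t)|^2dt\ge c^2(T\wedge\tau)\ge\Xi^{-1}.
\end{equation}
If $\bar F(\theta)<\ep$, the term of the empty word is less than $T\ep^2$.
Apply (\ref{norris}) successively to the entries of $D(\varphi f_\theta)(X)$.
The required bounds are uniform in $\theta$. It follows that on
$\{\bar F(\theta)<\ep\}$, outside events that are negligible uniformly in
$\theta$, each term in (\ref{words}) is at most $(T\ep^2)^{1/9^j}$. By
(\ref{words}), this is itself a negligible event. So (\ref{red}) holds, and
Lemma~\ref{le:red} and (\ref{UY}) apply.

(ii) Take $\cX_0=\{x_0\}$. Suppose that the condition in (i) fails for some
$f\in\mathfrak F$. Then $x_0$ belongs to the closed set
\[
H=\{x:V_{i_1}\cdots V_{i_j}f(x)=0\text{ for all }j\ge0
\text{ and }i_1,\dots,i_j\ge0\}.
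\]
We use the classical invariance argument for analytic vector fields; compare
Nagano (1966). Let $V=V_0+\sum_{i\ge1}u_iV_i$ with constants $u_i$. Along an
integral curve of $V$ starting in $H$, each function $V_{i_1}\cdots V_{i_j}f$
is analytic in time, and all its derivatives vanish at time $0$. So the curve
stays in $H$. The same is true of $\varphi V$ for any smooth $\varphi$ with
compact support, because its integral curves lie on those of $V$. By the
support theorem of Stroock and Varadhan (1972), the diffusion with vector
fields $\varphi V_i$ stays in $H$. Taking $\varphi=1$ on larger and larger
balls shows that $X$ stays in $H$. Thus $f(X_t)=0$ for all $t$, and the model
is not identifiable. Hence identifiability implies the condition in (i).

Conversely, suppose that $f(X_\cdot)\equiv0$ a.s.\ for some $f\in\mathfrak F$.
There are $\theta_k\in\Theta\setminus\{\ts\}$ with $f_{\theta_k}\to f$ locally
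uniformly. Then $\bar F(\theta_k)\to0$, and (\ref{YF}) gives $\chi_0=0$ a.s.
Theorem~\ref{th:nec} completes the proof.\qed

\section{Proof of Theorem \ref{th:nec}}\label{sec:nec}

Put $\Delta_n=n^{-1/2}\partial_\theta\bbH_n(\ts)$ and
$\Gamma_n(\theta)=-n^{-1}\partial_\theta^2\bbH_n(\theta)$. Since $\Theta$ is a
bounded Lipschitz domain, any two of its points are joined in $\Theta$ by a
curve of length comparable to their distance. Also
$|\Theta\cap B(\theta,r)|\ge cr^p$ for $\theta\in\Theta$ and $r\le1$.

Lemmas 6 and 7 of UY, which do not use [H2], state that $\Delta_n$,
$\sqrt n(\Gamma_n(\ts)-\Gamma)$ and
$n^{-1}\sup_\theta|\partial_\theta^3\bbH_n|$ are bounded in every $L^q$. Thus
\begin{equation}\label{LAQ}
|\Delta_n|\le\Xi,\qquad
|\Gamma_n(\theta)-\Gamma|\le\Xi\,(n^{-1/2}+|\theta-\ts|).
\end{equation}
Write $\sigma_t=\sigma(X_t,\ts)$ and
\[
e_k=\int_{t_{k-1}}^{t_k}b_t\,dt
+\int_{t_{k-1}}^{t_k}(\sigma_t-\sigma_{t_{k-1}})\,dw_t,\qquad
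\xi_k=(\Delta_kY)^{\otimes2}-(\sigma_{t_{k-1}}\Delta_kw)^{\otimes2}.
\]
Then $\Delta_kY=\sigma_{t_{k-1}}\Delta_kw+e_k$, $\|e_k\|_q=O(h)$ and
$\|\xi_k\|_q=O(h^{3/2})$.

\begin{lemma}\label{le:twin}
On $\{\chi_0<n^{-10}\}$ there is $\theta_1\in\Theta\setminus\{\ts\}$ such that,
with $e=(\theta_1-\ts)/|\theta_1-\ts|$,
\[
|\bbH_n(\theta_1)-\bbH_n(\ts)|\le\frac\Xi n,\qquad
|\partial_\theta\bbH_n(\theta_1)|\le\Xi\sqrt n,\qquad
\Gamma[e^{\otimes2}]\le2n^{-10}+\Xi|\theta_1-\ts|.
\]
\end{lemma}

\begin{proof}
Choose $\theta_1$ with $-\bbY(\theta_1)<n^{-10}|\theta_1-\ts|^2$. Taylor's
formula gives
$|\bbY(\theta)+\frac12\Gamma[(\theta-\ts)^{\otimes2}]|\le\Xi|\theta-\ts|^3$,
and the third bound follows. By (\ref{YF}), $\bar F(\theta_1)\le\Xi n^{-2}$.
The definition of $\bbH_n$ gives
$|\bbH_n(\theta)-\bbH_n(\ts)|\le\Xi n\bar F(\theta)$, and the first bound
follows. Finally,
\[
\partial_\theta\bbH_n(\theta)=-\frac12\sum_k
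\partial_\theta S^{-1}(X_{t_{k-1}},\theta)
\big[h^{-1}(\Delta_kY)^{\otimes2}-S(X_{t_{k-1}},\theta)\big].
\]
Inside the bracket, replacing $\theta$ by $\ts$ changes the sum by at most
$\Xi n\bar F(\theta)$. Replacing $\Delta_kY$ by $\sigma_{t_{k-1}}\Delta_kw$
changes it by at most $\Xi\sqrt n$. What remains is a sum of martingale
differences, and so is its $\theta$-derivative. By the inequalities of
Burkholder and Sobolev, its supremum over $\theta$ is at most $\Xi\sqrt n$.
\end{proof}

\begin{proof}[Proof that {\rm(PLD)} implies {\rm[H2]}]
Put $r=n^{1/20}$ and work on $\{\chi_0<n^{-10}\}$, with $n$ large. If
$|\theta_1-\ts|\ge n^{-1/4}$, then $u=\sqrt n(\theta_1-\ts)$ satisfies
$|u|\ge r$ and $\log\bbZ_n(u)\ge-\Xi/n$. Otherwise take $u=\pm re$, with the
sign chosen so that $\Delta_n\cdot u\ge0$. By (\ref{LAQ}) and
Lemma~\ref{le:twin}, $\log\bbZ_n(u)\ge-\Xi r^2n^{-1/4}$. In both cases
$\bbZ_n(u)\ge e^{-1}\ge e^{-r}$ outside negligible events. By (PLD), the events
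$\{\chi_0<n^{-10}\}$ are negligible, which is [H2].
\end{proof}

For Bayes type estimators there is a further difficulty. The point $\theta_1$
carries a second mode of the posterior, but a large score $\Delta_n$ can make
the mode near $\ts$ dominate it. For a single $n$ this happens with only
polynomially small probability. We therefore look at many sampling frequencies
on the same path.

\begin{lemma}\label{le:multi}
Assume {\rm[A$_b$]} and $|\Gamma^{-1}|\le\Xi$. Fix an integer $l\ge1$. For
integers $m\ge2$ put $n_j=m^{l+j}$, $j=1,\dots,l$. Then, as $m\to\infty$,
\[
P\Big[\Gamma^{-1}[\Delta_{n_j}^{\otimes2}]\ge\frac l4\log m
\text{ for all }j\le l\Big]=O\big(m^{lp-l^2/32}\big).
\]
\end{lemma}

\begin{proof}
Let $g^i_t=\sigma_t^\star\,\partial_{\theta_i}S^{-1}(X_t,\ts)\,\sigma_t$, and
let $[s]_n$ be the last sampling time not after $s$. Define the
$\bbR^p$-valued continuous martingale $M^n$ by
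\[
M_t^{n,i}=-\frac{\sqrt n}T\int_0^t\big(g^i_{[s]_n}(w_s-w_{[s]_n})\big)\cdot dw_s.
\]
By It\^o's formula,
\[
\Delta_n-M^n_T=-\frac{\sqrt n}{2T}\sum_k
\partial_\theta S^{-1}(X_{t_{k-1}},\ts)[\xi_k].
\]
We have $\|E[\xi_k\mid\cF_{t_{k-1}}]\|_q=O(h^{3/2+\kappa})$. Indeed,
$e_k^{\otimes2}$ is $O(h^2)$ in $L^q$. In the cross terms, the part
$hb_{t_{k-1}}$ of $e_k$ contributes zero, and the rest of the drift contributes
$O(h^{3/2+\kappa})$ by [A$_b$]. The stochastic integral contributes $O(h^2)$,
because It\^o's formula gives
$\|E[\sigma_t-\sigma_{t_{k-1}}\mid\cF_{t_{k-1}}]\|_q=O(h)$. Burkholder's
inequality now gives
\begin{equation}\label{rem}
|\Delta_n-M_T^n|\le\Xi n^{-\kappa}.
\end{equation}

Let ${\bf M}=(M^{n_1}_T,\dots,M^{n_l}_T)$ and let $\Sigma$ be the matrix of
brackets at time $T$. We claim that
\begin{equation}\label{bracket}
|\Sigma-I_l\otimes\Gamma|\le\Xi m^{-1/2}.
\end{equation}
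In a diagonal block, the increment over $[t_{k-1},t_k]$ has conditional mean
$(2n)^{-1}\Tr(g^i_{t_{k-1}}g^{i'}_{t_{k-1}})$ and $L^q$-norm $O(1/n)$. The
means add up to a Riemann sum for $\Gamma^{ii'}$. So the block is
$\Gamma+O(n^{-1/2})$ in $L^q$. For two of the frequencies, $n<n'$, the grids
are nested and
\[
\langle M^{n,i},M^{n',i'}\rangle_T=\frac{\sqrt{nn'}}{T^2}\int_0^T
\big(g^i_{[s]_n}(w_s-w_{[s]_n})\big)\cdot
\big(g^{i'}_{[s]_{n'}}(w_s-w_{[s]_{n'}})\big)\,ds.
\]
Split $w_s-w_{[s]_n}$ at the time $[s]_{n'}$. The later part contributes
$O(\sqrt{n/n'})$ in $L^q$. The earlier part gives a sum of $n'$ martingale
differences of $L^q$-norm $O(1/n')$, hence $O(n'^{-1/2})$. This proves
(\ref{bracket}).

We now use the method of mixtures; see de la Pe\~na, Klass and Lai (2004). For
$v\in\bbR^{lp}$ we have
$E[\exp(v\cdot{\bf M}-\frac12\Sigma[v^{\otimes2}])]\le1$. Integrating in $v$
against $N(0,mI)$ gives
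\begin{equation}\label{mix}
E\Big[\det(I+m\Sigma)^{-1/2}
\exp\Big(\tfrac12(\Sigma+m^{-1}I)^{-1}[{\bf M}^{\otimes2}]\Big)\Big]\le1.
\end{equation}
By (\ref{rem}), (\ref{bracket}) and $|\Gamma^{-1}|\le\Xi$, outside negligible
events we have
\[
\Sigma+m^{-1}I\le2I_l\otimes\Gamma,\quad
\det(I+m\Sigma)^{1/2}\le m^{lp},\quad
\Gamma^{-1}[(M_T^{n_j})^{\otimes2}]\ge
\tfrac12\Gamma^{-1}[\Delta_{n_j}^{\otimes2}]-1.
\]
On the event in the lemma, the variable in (\ref{mix}) is then at least
$e^{-l/4}m^{l^2/32-lp}$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof that {\rm(BE)} and {\rm[A$_b$]} imply {\rm[H2]}]
By Fatou's lemma, $\Gamma^{-1/2}\zeta$ has all moments. So
$|\Gamma^{-1}|\le\Xi$.

Let $\Pi_n$ be the posterior for the uniform prior. Let $\mu_i$ and $v_i$ be
the first and second moments of the $i$th coordinate $(\theta-\ts)_i$ under
$\Pi_n$. Put $c=(2\operatorname{diam}\Theta)^{-1}$. The prior proportional to
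$1+c(\theta-\ts)_i$ is admissible, and for it the $i$th coordinate of
$\tilde\theta_n-\ts$ is $(\mu_i+cv_i)/(1+c\mu_i)$. By (BE), this quantity and
$\mu_i$ are both at most $\Xi n^{-1/2}$ in absolute value. Hence
\begin{equation}\label{var}
\int|\theta-\ts|^2\,\Pi_n(d\theta)\le\Xi n^{-1/2}.
\end{equation}

Put $\delta=1/(10(2p+7))$. We discard the negligible events on which
$|\Gamma|$, $|\Gamma^{-1}|$, or one of the variables $\Xi$ in (\ref{LAQ}),
(\ref{var}) and Lemma~\ref{le:twin}, exceeds $n^\delta$. We claim that, for
large $n$,
\begin{equation}\label{imp}
\chi_0<n^{-10}\ \Longrightarrow\
\Gamma^{-1}[\Delta_n^{\otimes2}]\ge\tfrac14\log n.
\end{equation}

By (\ref{var}), $\Pi_n$ gives mass at least $1/2$ to $B(\ts,n^{-1/5})$. On this
ball $\Gamma_n(\theta)\ge\Gamma/2$, so the corresponding $u$ satisfy
$\log\bbZ_n(u)\le\Delta_n\cdot u-\frac14\Gamma[u^{\otimes2}]$. A Gaussian
integral gives
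\begin{equation}\label{den}
\int_\Theta e^{\bbH_n(\theta)-\bbH_n(\ts)}d\theta\le
Cn^{-p/2+p\delta}\exp\big(\Gamma^{-1}[\Delta_n^{\otimes2}]\big).
\end{equation}
Now let $\chi_0<n^{-10}$ and take $\theta_1$ from Lemma~\ref{le:twin}. Since
$\Gamma[e^{\otimes2}]\ge n^{-\delta}$, we have
$|\theta_1-\ts|\ge n^{-3\delta}$. By the same lemma and (\ref{LAQ}),
$\bbH_n(\theta)-\bbH_n(\ts)\ge-C$ on $\Theta\cap B(\theta_1,n^{-1/2-\delta})$.
Therefore
\begin{equation}\label{num}
\int_\Theta|\theta-\ts|^2e^{\bbH_n(\theta)-\bbH_n(\ts)}d\theta\ge
cn^{-p/2-(p+6)\delta}.
\end{equation}
Dividing (\ref{num}) by (\ref{den}) and using (\ref{var}), we obtain
\[
\exp\big(\Gamma^{-1}[\Delta_n^{\otimes2}]\big)\ge
cn^{1/2-(2p+7)\delta}=cn^{2/5}.
\]
This proves (\ref{imp}).

Fix $l$ and apply (\ref{imp}) to the frequencies $n_1,\dots,n_l$ of
Lemma~\ref{le:multi}, which lie in $[m^l,m^{2l}]$. That lemma gives
$P[\chi_0<m^{-20l}]=O(m^{lp-l^2/32})$. By monotonicity,
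\[
P[\chi_0<\ep]=O\big(\ep^{(l/32-p)/20}\big).
\]
Since $l$ is arbitrary, [H2] holds.
\end{proof}

\section{Some remarks on the scope of the converses}

The converse for Bayes type estimators uses [A$_b$] and $p+1$ priors, namely
the uniform prior and $p$ affine ones. We do not claim that one prior suffices,
or that (ML) alone implies [H2]. Each of these assertions does force
$\Gamma^{-1}$ to have all moments. So each is equivalent to [H2] whenever
$\chi_0$ is comparable to the smallest eigenvalue of $\Gamma$, as in the
examples above.

Theorem~\ref{th:nec} holds for every It\^o covariate satisfying [A2]. The exact
description of [H2] in terms of the coefficients is proved for the class [D]
and for analytic models. Theorems~\ref{th:int} and~\ref{th:an}(i) give only
sufficient conditions.

\section*{References}
\begin{description}\small\itemsep0pt
\item Aikawa, H. (2015). Intrinsic ultracontractivity via capacitary width.
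{\it Rev. Mat. Iberoam.} {\bf 31}, 1041--1106.
\item Ancona, A. (1986). On strong barriers and an inequality of Hardy for
domains in $\bbR^n$. {\it J. London Math. Soc.} {\bf 34}, 274--290.
\item Benjamini, I., Pemantle, R. and Peres, Y. (1995). Martin capacity for
Markov chains. {\it Ann. Probab.} {\bf 23}, 1332--1346.
\item Binev, P., Dahmen, W. and DeVore, R. (2004). Adaptive finite element
methods with convergence rates. {\it Numer. Math.} {\bf 97}, 219--268.
\item Brenier, Y. (1991). Polar factorization and monotone rearrangement of
vector-valued functions. {\it Comm. Pure Appl. Math.} {\bf 44}, 375--417.
\item Carbery, A., Christ, M. and Wright, J. (1999). Multidimensional van der
Corput and sublevel set estimates. {\it J. Amer. Math. Soc.} {\bf 12},
981--1015.
\item Chen, Y., Xiao, J., Yang, D., Yuan, W. and Zhang, Y. (2026). Capacitary
trapping and Brownian escape: a sharp Hardy principle for absorbing media.
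arXiv:2608.26663.
\item de la Pe\~na, V. H., Klass, M. J. and Lai, T. L. (2004). Self-normalized
processes: exponential inequalities, moment bounds and iterated logarithm laws.
{\it Ann. Probab.} {\bf 32}, 1902--1933.
\item Dohnal, G. (1987). On estimating the diffusion coefficient.
{\it J. Appl. Probab.} {\bf 24}, 105--114.
\item Genon-Catalot, V. and Jacod, J. (1993). On the estimation of the
diffusion coefficient for multidimensional diffusion processes.
{\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 29}, 119--151.
\item Gobet, E. (2001). Local asymptotic mixed normality property for elliptic
diffusion: a Malliavin calculus approach. {\it Bernoulli} {\bf 7}, 899--912.
\item Inatsugu, H. and Yoshida, N. (2021). Global jump filters and
quasi-likelihood analysis for volatility. {\it Ann. Inst. Statist. Math.}
{\bf 73}, 555--598.
\item Krylov, N. V. (1980). {\it Controlled Diffusion Processes}. Springer,
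New York.
\item Maz'ya, V. and Shubin, M. (2005). Can one see the fundamental frequency
of a drum? {\it Lett. Math. Phys.} {\bf 74}, 135--151.
\item McCann, R. J. (1997). A convexity principle for interacting gases.
{\it Adv. Math.} {\bf 128}, 153--179.
\item Menozzi, S., Pesce, A. and Zhang, X. (2021). Density and gradient
estimates for non degenerate Brownian SDEs with unbounded measurable drift.
{\it J. Differential Equations} {\bf 272}, 330--369.
\item Nagano, T. (1966). Linear differential systems with singularities and an
application to transitive Lie algebras. {\it J. Math. Soc. Japan} {\bf 18},
398--404.
\item Norris, J. (1986). Simplified Malliavin calculus. {\it S\'eminaire de
Probabilit\'es XX}, Lecture Notes in Math. 1204, 101--130. Springer, Berlin.
\item Nualart, D. (2006). {\it The Malliavin Calculus and Related Topics},
2nd ed. Springer, Berlin.
\item Ogihara, T. and Yoshida, N. (2014). Quasi-likelihood analysis for
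nonsynchronously observed diffusion processes. {\it Stochastic Process. Appl.}
{\bf 124}, 2954--3008.
\item Stroock, D. W. and Varadhan, S. R. S. (1972). On the support of diffusion
processes with applications to the strong maximum principle. {\it Proc. Sixth
Berkeley Symp. Math. Statist. Probab.} III, 333--359.
\item Sznitman, A.-S. (1997). Capacity and principal eigenvalues: the method of
enlargement of obstacles revisited. {\it Ann. Probab.} {\bf 25}, 1180--1209.
\item Uchida, M. and Yoshida, N. (2012). Nondegeneracy of random field and
estimation of diffusion. arXiv:1212.5715. Numbers and conditions cited above
refer to this version. Published as: Quasi likelihood analysis of volatility
and nondegeneracy of statistical random field. {\it Stochastic Process. Appl.}
{\bf 123} (2013), 2851--2876.
\item Yoshida, N. (2011). Polynomial type large deviation inequalities and
quasi-likelihood analysis for stochastic differential equations.
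{\it Ann. Inst. Statist. Math.} {\bf 63}, 431--479.
\item Yoshida, N. (2021). Simplified quasi-likelihood analysis for a locally
asymptotically quadratic random field. arXiv:2102.12460.
\end{description}
\end{document}
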